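\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Tr}{\textup{Tr}}
\newcommand{\Pic}{\textup{Pic}}

\begin{document}

\title[Wiman's bound in dimension four]{Wiman's bound in dimension four, and surfaces with an automorphism of order $36\chi-6$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $g$ be an automorphism of finite order of a simply connected smooth projective surface in any characteristic, or an orientation preserving periodic diffeomorphism of a simply connected closed 4-manifold. We prove that the order of every eigenvalue of $g$ on cohomology is at most three times the Euler number. For minimal surfaces of non-negative Kodaira dimension we obtain the sharp bound $36\chi(\mathcal O)-6$, which is 66 for K3 surfaces. In characteristic $p\neq 2,3$ we show that a surface with an automorphism and an eigenvalue both of this order is determined by $\chi(\mathcal O)$, and give its equation in the tame and in the wild case.
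\end{abstract}

\maketitle

In this paper $(X,g)$ is a pair of one of two kinds. In the \emph{algebraic case}, $X$ is a smooth connected projective surface over an algebraically closed field of characteristic $p\ge 0$, and $g$ is an automorphism of finite order, possibly divisible by $p$. In the \emph{differentiable case}, $X$ is a closed connected oriented 4-manifold, $g$ is an orientation preserving diffeomorphism of finite order, and we put $p=0$. Cohomology is \'etale or singular accordingly. We call $X$ \emph{homologically simply connected} if
$$H^1(X,\bbZ/l)=0\quad\text{for every prime } l\neq p.$$

Wiman \cite{W} proved that an automorphism of a complex curve $C$ of genus at least 2 has order at most $2b_1(C)+2$. For K3 surfaces in characteristic $p\neq 2,3$ the corresponding bound on finite orders is 66 \cite{K}. The K3 surface with an automorphism of order 66 is unique. This was shown over $\bbC$, under assumptions on the action, by Kond\=o \cite{Ko} and by Machida and Oguiso \cite{MO}, and in every characteristic $p\neq 2,3$ by Keum \cite{K66}.

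The usual explanation of the number 66 is arithmetic. If a primitive $N$-th root of unity is an eigenvalue on $H^2$, then $\phi(N)\le b_2$, and 66 is the largest solution of $\phi(N)\le 22$. As $N/\phi(N)$ is unbounded, this argument gives no linear bound when $b_2$ grows. Our main result is that a linear bound holds nevertheless, for a topological reason.

\begin{theorem}\label{main1}
Let $X$ be homologically simply connected, in the algebraic or the differentiable case. If a primitive $N$-th root of unity is an eigenvalue of $g^*$ on $H^2(X,\bbQ_l)$, then
$$N\le 3e(X).$$
\end{theorem}

For algebraic surfaces this leads to a sharp bound.

\begin{theorem}\label{main2}
Let $X$ be a homologically simply connected minimal surface of non-negative Kodaira dimension, in any characteristic, and put $\chi=\chi(\mathcal O_X)$. If a primitive $N$-th root of unity is an eigenvalue of $g^*$ on $H^2(X,\bbQ_l)$, then
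$$N\le 36\chi-6.$$
\end{theorem}

Over $\bbC$ the bound reads $N\le 36p_g+30$. For an elliptic surface with $p_g=2$, for example, the inequality $\phi(N)\le b_2$ allows $N=120$, while the true maximum is 102.

Fix $\chi\ge 2$ and put $c=6\chi-1$. If $p\nmid 6c$, we have the elliptic surface and automorphism
\begin{equation}\label{tame}
X_{6c}:\ y^2+x^3+t^{c+1}-t=0,\qquad g_{6c}(x,y,t)=(\zeta_{6c}^2x,\,\zeta_{6c}^3y,\,\zeta_{6c}^6t),
\end{equation}
where $\zeta_n$ denotes a primitive $n$-th root of unity. If $c=p$, we have
\begin{equation}\label{wild}
Y_{6p}:\ y^2+x^3+t^{p}-t=0,\qquad h_{6p}(x,y,t)=(\zeta_6^2x,\,\zeta_6^3y,\,t+1).
\end{equation}
For $\chi=2$ these are the two K3 surfaces of \cite{K66}.

\begin{theorem}\label{main3}
Let $X$ be as in Theorem \ref{main2}, with $p\neq 2,3$, and put $c=6\chi-1$. Suppose that $g$ has order $6c=36\chi-6$ and that $g^*$ has an eigenvalue of order $6c$. Then $\chi\ge 2$ and one of the following holds:
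\begin{enumerate}
\item $p\nmid c$ and $(X,\langle g\rangle)\cong (X_{6c},\langle g_{6c}\rangle)$;
\item $c=p$ and $(X,\langle g\rangle)\cong (Y_{6p},\langle h_{6p}\rangle)$.
\end{enumerate}
Conversely, the pairs \eqref{tame} and \eqref{wild} satisfy these assumptions.
\end{theorem}

In these examples $N=3e(X)-6$, so the constant 3 in Theorem \ref{main1} cannot be lowered. The K3 case of Theorem \ref{main3} is Keum's theorem, which we quote and do not reprove.

Earlier results of a similar kind include Xiao's bound, linear in $K^2$, for abelian automorphism groups of complex surfaces of general type \cite{X}, and Chen's bounds for the prime orders of holomorphic and symplectic actions on 4-manifolds \cite{C}. Our proof of Theorem \ref{main1} makes no use of the canonical class. As in \cite{K66}, we compare the eigenvalues of $g$ with the fixed loci of its powers. Roughly, if eigenvalues of order $N$ occur and those of order $N/l$ do not, then an element of order $l$ fixes a curve of positive genus. Smith theory turns the cohomology of this curve into cohomology of $X$, and Wiman's bound for the curve shows that there is enough of it. An induction, Proposition \ref{key}, reduces the general case to this situation.

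\begin{remark}
The bounds concern the orders of the eigenvalues. They bound the order of $g$ when $g^*$ has an eigenvalue of that order, as happens for a purely non-symplectic automorphism of a complex K3 surface. Theorem \ref{main1} is false for the order of $g^*$ itself. Indeed, for coprime $a,b$ let $g(x:y:z)=(\zeta_ax:\zeta_by:z)$, and blow up the orbits of $(1:0:1)$ and $(0:1:1)$ in ${\bf P}^2$. Then $e(X)=a+b+3$ and $g^*$ has order $ab$. We do not decide whether the bound of Theorem \ref{main2} holds for the order of every $g$, and we do not treat uniqueness in characteristic 2 and 3.
\end{remark}

\bigskip

{\bf Notation}

\medskip
\begin{itemize}
\item $G=\langle g\rangle$; \ $X^h$, $X^P$ : the fixed locus of an element $h$ or a subgroup $P$;
\item $e(Z)$, $b_j(Z)$ : the Euler number and the Betti numbers of $Z$;
\item $H^j(Z)=H^j(Z,\overline{\bbQ}_l)$ for a prime $l\neq p$; characters take values in $\overline{\bbQ}_l$;
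\item $\Tr(h^*|H^*(Z))=\sum_j(-1)^j\Tr(h^*|H^j(Z))$;
\item $V_\psi$ : the eigenspace for the character $\psi$ in a representation $V$;
\item $e_\psi(Z)=\sum_j(-1)^j\dim H^j(Z)_\psi$;
\item $\phi$ : the Euler function.
\end{itemize}

\section{Preliminaries}

From now on $X$ is homologically simply connected. By Poincar\'e duality $H^3(X,\bbZ/l)=0$ for $l\neq p$. Hence $H^*(X,\bbZ_l)$ is torsion free and vanishes in odd degrees.

\begin{proposition}\label{trace}$($\cite{DL}, Theorem 3.2 and Proposition 3.3$)$
Let $h$ be an automorphism of finite order of a projective scheme $Z$ over an algebraically closed field of characteristic $p>0$. Write $h=su$, where $s,u\in\langle h\rangle$ have order prime to $p$ and a power of $p$ respectively. Then $\Tr(h^*|H^*(Z))$ is an integer independent of $l$, and
$$\Tr(h^*|H^*(Z))=\Tr(u^*|H^*(Z^s)).$$
\end{proposition}

In characteristic 0 and for compact manifolds the same holds with $u=1$. It is then the classical Lefschetz formula.

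It follows that the multiplicity of a primitive $n$-th root of unity as an eigenvalue of $g^*$ on $H^0(X)\oplus H^2(X)\oplus H^4(X)$ depends only on $n$. We denote it by $m(n)$, and write $m(\psi)=m(n)$ for a character $\psi$ of $G$ of order $n$. Thus
\begin{equation}\label{euler}
e(X)=\sum_n\phi(n)m(n),\qquad m(n)\ge 0.
\end{equation}

\begin{proposition}\label{weil}$($Weil's formula, \cite{S}, Chapter VI, \S2 and \S4$)$
Let a finite cyclic group $\Gamma$ act faithfully on a smooth connected projective curve $C$. There are non-trivial subgroups $\Gamma_1,\ldots,\Gamma_r$, not necessarily distinct, such that for every character $\psi\neq 1$
$$\dim H^1(C)_\psi=b_1(C/\Gamma)-2+\#\{j\,:\,\psi|_{\Gamma_j}\neq 1\}.$$
\end{proposition}

The $\Gamma_j$ are the non-trivial ramification groups $\Gamma_y^v$ in the upper numbering, for $y\in C/\Gamma$ and $v=0,1,2,\ldots$. By the Hasse--Arf theorem, the last term is the sum of the Artin conductors of $\psi$.

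We need two consequences. The first is Wiman's bound, which we prove here so as to include wild automorphisms.

\begin{lemma}\label{wiman}
Let a cyclic group $\Gamma$ of order $n$ act on a smooth connected projective curve $C$. If a character of order $n$ occurs in $H^1(C)$, then
$$n\le 2b_1(C)+2.$$
\end{lemma}

\begin{proof}
The action is faithful and $b_1(C)\ge 2$, so we may assume $n>6$. Put $d=b_1(C/\Gamma)$ and $a_j=[\Gamma:\Gamma_j]\le n/2$. Proposition \ref{weil} gives $d-2+r\ge 1$ and, after summing over all characters,
$$b_1(C)-2=n(d-2+r)-\sum a_j.$$
We must show that this is at least $n/2-3$. If $d\ge 2$ or $r\ge 5$, it is at least $n(d-2+r/2)\ge n/2$.

So let $d=0$ and $r=3$ or 4. Since dimensions are non-negative, every $\psi\neq 1$ is non-trivial on at least two of the $\Gamma_j$. Thus any $r-1$ of the $a_j$ have greatest common divisor 1.

If $r=4$, then, as $n>6$, at most two of the $a_j$ lie in $\{n/2,n/3\}$. Hence $\sum a_j\le 3n/2$, which suffices.

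If $r=3$, the $a_j$ are pairwise coprime divisors of $n$, and we need $\sum a_j\le n/2+3$. This is clear if all are 1. If $a_1\ge 2$, then
$$a_1+a_2+a_3\le a_1+a_2a_3+1\le a_1+\frac n{a_1}+1\le \frac n2+3.$$
\end{proof}

\begin{lemma}\label{half}
Let a finite cyclic group $\Gamma$ act on a smooth connected projective curve $C$. Let $\delta\neq 1$ and $\gamma$ be characters of coprime orders such that $\delta\gamma$ occurs in $H^1(C)$. Then at least half of the characters $\delta\gamma^i$ occur in $H^1(C)$.
\end{lemma}

\begin{proof}
Both $\delta$ and $\gamma$ are powers of $\delta\gamma$, hence trivial on the kernel of the action. So we may assume that the action is faithful. The character $\delta\gamma^i$ is non-trivial on a subgroup exactly when $\delta$ or $\gamma^i$ is. By Proposition \ref{weil},
$$\dim H^1(C)_{\delta\gamma^i}=\dim H^1(C)_\delta+\#\{j\,:\,\delta|_{\Gamma_j}=1,\ \gamma^i|_{\Gamma_j}\neq 1\}.$$
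If the first term is positive, every $\delta\gamma^i$ occurs. Otherwise some $j$ is counted for $i=1$, and this $j$ is counted for at least half of the powers of $\gamma$.
\end{proof}

\section{Fixed curves}

In this section we fix a prime $l\neq p$, assumed odd in the differentiable case. Write $G=G_l\times G'$, where $G_l$ is the Sylow $l$-subgroup. Let $b\ge 1$ be such that $l^b$ divides $|G|$, and let
$$P\subset G_l\ \text{ be the subgroup of index } l^{b-1},\qquad F=X^P.$$
Choose a character $\lambda$ of $G$ of order $l^b$ and put $\beta=\lambda^l$. The characters of $G_l/P$ are the $\beta^k$, $0\le k<l^{b-1}$. We regard characters of $G_l$ and $G'$ as characters of $G$.

The locus $F$ is a disjoint union of points and smooth curves. In the differentiable case ``curve'' means a closed real surface. Since $l$ is odd, a generator of $P$ orients the normal bundle of such a surface, and hence the surface itself, and $G$ preserves these orientations. An invariant metric therefore makes the surfaces into complex curves with a holomorphic action, so that Lemmas \ref{wiman} and \ref{half} apply to them.

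\begin{lemma}\label{diff}
For every character $\eta$ of $G'$ and every $k$,
$$m(\beta^k\eta)-m(\lambda\eta)=e_{\beta^k\eta}(F).$$
\end{lemma}

\begin{proof}
Let $Q\subset P$ be the subgroup of index $l$. If $h\notin Q\times G'$, then $P\subset\langle s\rangle$, where $s$ is the prime-to-$p$ part of $h$. Hence $X^s=F^s$. By Proposition \ref{trace}, the virtual character
$$h\mapsto\Tr(h^*|H^*(X))-\Tr(h^*|H^*(F))$$
vanishes outside $Q\times G'$. The characters $\beta^k\eta$ and $\lambda\eta$ agree on $Q\times G'$, so they have the same multiplicity in it. Finally $e_{\lambda\eta}(F)=0$, because $\lambda$ is non-trivial on $P$.
\end{proof}

The next lemma is where the absence of torsion is used. For a group of prime order acting on a simply connected 4-manifold it is contained in the work of Edmonds \cite{E}.

\begin{lemma}\label{smith}
For every character $\eta$ of $G'$,
\begin{enumerate}
\item $l^{b-1}m(\lambda\eta)\ge\dim H^1(F)_\eta$;
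\item $\sum_{k=0}^{l^{b-1}-1}m(\beta^k\eta)\ge\dim H^0(F)_\eta+\dim H^2(F)_\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|P|=l^a$, let $\sigma$ generate $P$, and let $P_1\subset P$ be the subgroup of order $l$. Let $W$ be the ring of integers of a finite unramified extension of $\bbQ_l$ containing the $|G'|$-th roots of unity. We use $P$-equivariant cohomology with coefficients in $W$. The group $G'$ acts on everything, and taking $\eta$-components is exact.

As $P$ acts freely on $U=X\setminus X^{P_1}$, and $H^i_c(U/P,W)=0$ for $i>4$, restriction gives
$$H^5_P(X,W)\cong H^5_P(X^{P_1},W).$$
The curves in $F$ are connected components of $X^{P_1}$, and $P$ acts trivially on them. By the K\"unneth formula, the right-hand side therefore has the direct summand
$$H^1(F,W)\otimes H^4(P,W)\cong H^1(F,W)/l^a.$$
Hence
\begin{equation}\label{lower}
{\rm length}\big(l^{a-1}H^5_P(X,W)_\eta\big)\ge\dim H^1(F)_\eta.
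\end{equation}

Now consider the spectral sequence $H^i(P,H^j(X,W))\Rightarrow H^{i+j}_P(X,W)$. The odd cohomology of $X$ and of $P$ with coefficients in $W$ vanishes, so the only term of total degree 5 is $H^3(P,H^2(X,W))$. Put $M=H^2(X,W)_\eta$, a free $W$-module, and let $M_0\subset M$ be the kernel of $\sum_{h\in P}h$. Since $H^3(P,M)=M_0/(\sigma-1)M$, the module $H^5_P(X,W)_\eta$ is a subquotient of
$$A=M_0/(\sigma-1)M_0.$$

Write $\Phi_n$ for the $n$-th cyclotomic polynomial, and let $M_1\subset M_0$ be the kernel of $\Phi_l(\sigma)$. The operator $\prod_{i=2}^a\Phi_{l^i}(\sigma)$ maps $M_0$ into $M_1$ and acts on $A$ as multiplication by $l^{a-1}$. So $l^{a-1}A$ lies in the image of $M_1/(\sigma-1)M_1$.

The module $M_1$ is free over the discrete valuation ring $W[\zeta_l]$. Thus the length of $M_1/(\sigma-1)M_1$ equals the multiplicity of $\zeta_l$ as an eigenvalue of $\sigma$ on $M$. A character of $P$ of order $l$ has $l^{b-1}$ extensions to $G_l$, all of order $l^b$, so this multiplicity is $l^{b-1}m(\lambda\eta)$. Together with \eqref{lower} this proves (1).

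Summing Lemma \ref{diff} over $k$ gives
$$\sum_k m(\beta^k\eta)=l^{b-1}m(\lambda\eta)+e_\eta(F),$$
and (2) follows from (1).
\end{proof}

\section{The general bound}

For coprime positive integers $s,t$ put
$$S(s,t)=\sum_{d\mid t}\phi(d)\,m(sd).$$
The parameter $s$ is needed for the induction. For use with elliptic surfaces we also consider the following condition.

\medskip
\noindent $(*)$\quad If a curve of positive genus is fixed pointwise by an element of $G$ of odd prime order $\neq p$, then it has at most two $G$-translates, itself included.

\begin{proposition}\label{key}
Let $s,t$ be coprime and suppose that $m(st)>0$. Then
\begin{enumerate}
\item $S(s,t)\ge t/3$;
\item if $s=1$ and $(*)$ holds, then $S(1,t)\ge t/3+m(1)-2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on $t$, for all $s$ at once. If $t$ has no prime factor other than 2 and $p$, then $S(s,t)\ge\phi(t)\ge t/3$. This also gives (2), since $S(1,1)=m(1)$ and $S(1,t)\ge\phi(t)+m(1)$ for $t>1$.

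Otherwise choose any odd prime $l\neq p$ dividing $t$, and write $t=l^bt'$ with $l\nmid t'$. Note that $st$ divides $|G|$.

\medskip
\noindent{\it Case A: $m(st/l)>0$.} Split the sum according to whether $l^b$ divides $d$. The induction hypothesis applies to both parts, so
\begin{equation}\label{A}
S(s,t)=S(s,t/l)+\phi(l^b)\,S(sl^b,t')\ge\frac t{3l}+\frac{\phi(l^b)t'}3=\frac t3.
\end{equation}
Applying (2) to the first summand gives (2) for $t$.

\medskip
In the remaining cases $m(st/l)=0$, and we use the notation of Section 2. Choose characters $\alpha$ and $\gamma$ of $G'$ of orders $s$ and $t'$, and put $\eta_i=\alpha\gamma^i$ for $0\le i<t'$. For each $d\mid t'$, exactly $\phi(d)$ of the $\eta_i$ have order $sd$. Therefore
\begin{equation}\label{expand}
S(s,t)=\sum_{i=0}^{t'-1}\Big(\sum_{k=0}^{l^{b-1}-1}m(\beta^k\eta_i)+(l-1)\,l^{b-1}m(\lambda\eta_i)\Big).
\end{equation}
By Lemma \ref{diff},
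$$e_{\alpha\beta\gamma}(F)=m(st/l)-m(st)<0,$$
so $\alpha\beta\gamma$ occurs in $H^1(F)$. If $C\subset F$ is a connected curve with stabilizer $\Gamma\subset G$, its orbit contributes the representation ${\rm Ind}_\Gamma^G H^j(C)$ to $H^j(F)$. By Frobenius reciprocity we can choose $C$ so that the restriction of $\alpha\beta\gamma$ to $\Gamma$ occurs in $H^1(C)$.

\medskip
\noindent{\it Case B: $\alpha\beta$ is non-trivial on $\Gamma$.} Apply Lemma \ref{half} to the restrictions of $\delta=\alpha\beta$ and $\gamma$. For at least $t'/2$ values of $i$ we get $H^1(F)_{\eta_i}\neq 0$. For these $i$ the integer $m(\lambda\eta_i)$ is positive, by Lemma \ref{smith}(1). So \eqref{expand} gives
\begin{equation}\label{B}
S(s,t)\ge(l-1)\,l^{b-1}\cdot\frac{t'}2=\frac{l-1}{2l}\,t\ge\frac t3.
\end{equation}
When $s=1$ the term $m(1)$ of \eqref{expand} has not been used, so in fact $S(1,t)\ge t/3+m(1)$.

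\medskip
\noindent{\it Case C: $\alpha\beta$ is trivial on $\Gamma$.} Then $\alpha$ and $\beta$, having coprime orders, are both trivial on $\Gamma$. The $l^{b-1}$ characters $\beta^k\eta_i$ all restrict to $\gamma^i$ on $\Gamma$, whence
$$\dim H^j(F)_{\eta_i}\ge l^{b-1}\dim H^j(C)_{\gamma^i}.$$
Let $n$ be the order of $\gamma|_\Gamma$, and let $\bar C$ be the quotient of $C$ by the kernel of $\gamma|_\Gamma$. As $i$ varies, $\gamma^i|_\Gamma$ runs $t'/n$ times through the characters which are trivial on this kernel. Hence
$$\sum_i\dim H^j(F)_{\eta_i}\ge\frac t{ln}\,b_j(\bar C).$$
Substituting both parts of Lemma \ref{smith} into \eqref{expand}, we obtain
\begin{equation}\label{Cc}
S(s,t)\ge\frac t{ln}\big(2+(l-1)b_1(\bar C)\big).
\end{equation}
A cyclic group of order $n$ acts on $\bar C$, and a character of order $n$ occurs in $H^1(\bar C)$. So $b_1(\bar C)\ge 2$, and $n\le 2b_1(\bar C)+2$ by Lemma \ref{wiman}. Consequently
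$$2+(l-1)b_1(\bar C)-\frac{ln}3\ \ge\ \frac{(l-3)\big(b_1(\bar C)-2\big)}3\ \ge\ 0,$$
and \eqref{Cc} gives (1).

Suppose finally that $s=1$ and $(*)$ holds. Since $\beta$ is trivial on $\Gamma$, the number $[G:\Gamma]$ of translates of $C$ is divisible by $l^{b-1}$. Thus $b=1$. The inner sum in \eqref{expand} for $i=0$ is then $m(1)$, and in deriving \eqref{Cc} we replaced it by 2. So $m(1)-2$ may be added to the right-hand side of \eqref{Cc}. This proves (2).
\end{proof}

\bigskip
\noindent{\bf Proof of Theorem \ref{main1}.}

We have $m(N)>0$. By \eqref{euler} and Proposition \ref{key}(1),
$$e(X)\ge S(1,N)\ge N/3.$$
\qed

\section{Minimal surfaces}

In this section and the next, $X$ is a homologically simply connected minimal surface of Kodaira dimension $\kappa\ge 0$. Noether's formula reads $e(X)=12\chi-K_X^2$. There is a $G$-invariant ample class, so an eigenvalue of order $N>1$ satisfies
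\begin{equation}\label{phi}
\phi(N)\le b_2(X)-1=12\chi-K_X^2-3.
\end{equation}
If $\kappa=1$, then $K_X^2=0$, and $G$ preserves the canonical elliptic or quasi-elliptic fibration \cite{BM}. Its base is ${\bf P}^1$ because $b_1(X)=0$.

\begin{lemma}\label{ell}
If $\kappa=1$, then $m(1)\ge 4$ and $(*)$ holds.
\end{lemma}

\begin{proof}
An invariant ample class and the class of a fibre are linearly independent. Together with $H^0$ and $H^4$ they give $m(1)\ge 4$.

Let $h\in G$ have odd prime order $l\neq p$. Suppose that it fixes pointwise a curve of positive genus with three distinct translates $C_1,C_2,C_3$. These are components of $X^h$, so they are smooth and disjoint.

If they are horizontal, then $h$ acts trivially on the base. It has at most 3 fixed points on the geometric generic fibre, which is an elliptic or a cuspidal curve. So each $C_i$ has separable degree 1 over ${\bf P}^1$ and is rational, a contradiction.

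If they are vertical, they are the supports of three fibres $n_iC_i$. Then $h$ fixes three points of the base and again acts trivially on it. It acts on the normal bundle of $C_i$ by a primitive $l$-th root of unity and preserves a local equation of the fibre, so $l$ divides $n_i$. Now $(n_1/l)C_1-(n_2/l)C_2$ is $l$-torsion in $\Pic(X)$. It is non-zero, since a proper part of a fibre does not move. This contradicts $H^1(X,\bbZ/l)=0$.
\end{proof}

\begin{lemma}\label{gen}
Suppose that $\kappa=2$ and that $g^*$ has an eigenvalue of order $N\ge 36\chi-6$. Then $K_X^2=1$, $\chi\le 3$ and $N=36\chi-6$.
\end{lemma}

\begin{proof}
Theorem \ref{main1} gives $N\le 36\chi-3K_X^2$, so $K_X^2\le 2$ and $\chi\ge 1$. Noether's inequality $K_X^2\ge 2p_g-4$ holds in every characteristic \cite{L}, and $\chi\le p_g+1$.

If $K_X^2=2$, then $\chi\le 4$ and $N=36\chi-6$. As $6\chi-1$ is one of the primes $5,11,17,23$, we have $\phi(N)=12\chi-4$. This contradicts \eqref{phi}.

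If $K_X^2=1$, then $\chi\le 3$, and \eqref{phi} gives $\phi(N)\le 8,20,32$ for $\chi=1,2,3$. In the first two cases $N\le 30$ and $N\le 66$. In the third $N\le 105$, and $103,104,105$ are excluded because their values of $\phi$ are $102,48,48$.
\end{proof}

\bigskip
\noindent{\bf Proof of Theorem \ref{main2}.}

If $\kappa=0$, then $X$ is a K3 or an Enriques surface, since $b_1(X)=0$ \cite{BM}. By \eqref{phi} we have $N\le 66$ or $N\le 30$ respectively, as required. If $\kappa=1$, then Lemma \ref{ell} and Proposition \ref{key}(2) give
$$12\chi=e(X)\ge S(1,N)\ge N/3+2.$$
If $\kappa=2$, apply Lemma \ref{gen}. \qed

\section{The extremal case}

Throughout this section we assume that $p\neq 2,3$, that $g$ has order $N=6c$ with $c=6\chi-1$, and that $m(N)>0$. Note that $c\ge 5$ is prime to 6. Let $h_2$ and $h_3$ be elements of $G$ of order 2 and 3.

\begin{lemma}\label{notgen}
The surface $X$ is not of general type.
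\end{lemma}

\begin{proof}
Otherwise $K_X^2=1$ and $c\in\{5,11,17\}$ by Lemma \ref{gen}. Then $\phi(N)=2c-2=b_2(X)-1$. So the eigenvalues on $H^2(X)$ are 1 and the primitive $N$-th roots of unity, each occurring once. For $l=2,3$, the $h_l$-invariant part of $H^2(X)$ is spanned by $K_X$, and the Lefschetz formula gives
$$e(X^{h_2})=5-2c,\qquad e(X^{h_3})=4-c.$$
Both numbers are negative and odd. Summing Lemma \ref{smith}(2) over $\eta$ gives $b_0(X^{h_l})+b_2(X^{h_l})\le 3$. Hence $X^{h_l}$ consists of one curve $C_l$ and one point.

The curve $C_l$ is numerically equivalent to $d_lK_X$, where $d_l=K_X.C_l$ is a positive integer. By adjunction,
$$d_2(d_2+1)=2c-4,\qquad d_3(d_3+1)=c-3.$$
The second equation forces $c=5$. The first then gives $d_2=2$, so $C_2^2=4$. Blow up the isolated fixed point of $h_2$ and divide by $h_2$. We obtain a double cover of a smooth surface whose branch divisor has self-intersection $2C_2^2-2=6$. This is impossible, as the branch divisor is divisible by 2 in the Picard group.
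\end{proof}

\begin{lemma}\label{curve}
If $\kappa=1$, then $h_3$ fixes pointwise a curve of genus $(c-1)/2\ge 2$.
\end{lemma}

\begin{proof}
We have $S(1,N)=e(X)=N/3+2$, and Lemma \ref{ell} applies. Follow the proof of Proposition \ref{key} with $s=1$, $t=N$ and $l=3$, so that $b=1$.

In Case A, the first summand in \eqref{A} is at least $N/9+2$. This number is not an integer, so the inequality is strict and $S(1,N)>N/3+2$. In Case B we have $S(1,N)\ge N/3+4$. So Case C occurs, and the improved form of \eqref{Cc} gives
$$\frac N3+2\ge\frac N{3n}\big(2+2b_1(\bar C)\big)+2.$$
With Lemma \ref{wiman} this shows that $n=2b_1(\bar C)+2$. The kernel of $\gamma$ is $\langle h_3\rangle$, so $\bar C=C$ and $|\Gamma|=3n$. Since $n$ is even, the number $2c/n$ of translates of $C$ is odd. By $(*)$ it is 1. Thus $n=2c$ and $b_1(C)=c-1$.
\end{proof}

\begin{lemma}\label{fib}
Suppose that $\kappa=1$, and let $\bar G$ be the group induced by $G$ on the base of the elliptic fibration. Then
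\begin{enumerate}
\item the fibration has $j$-invariant $0$ and a $G$-invariant section;
\item $\bar G$ has order $c$, and either $p\nmid c$ or $c=p$;
\item there are exactly $c+1$ singular fibres, all cuspidal, lying over one free orbit and one fixed point of $\bar G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curve of Lemma \ref{curve} is horizontal. So $h_3$ acts trivially on the base and has a fixed point on the geometric generic fibre $E$. Hence $j(E)=0$. Let $G_0$ be the kernel of $G\to\bar G$. A non-trivial translation of $E$ commuting with $h_3$ has order 3, and $\langle h_3\rangle$ is the only subgroup of $G$ of order 3. Thus $G_0$ contains no such translation and has order 3 or 6. Accordingly $|\bar G|=2c$ or $c$.

A non-trivial finite cyclic group of automorphisms of ${\bf P}^1$ either has order prime to $p$ and two fixed points, or has order $p$ and one fixed point. It acts freely elsewhere.

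Up to multiplicity, the fibres have the same types as those of the Jacobian fibration (\cite{LLR}, Theorem 6.6). Since $j=0$ and $p\neq 2,3$, a fibre with singular support has type $II$, $IV$, $I_0^*$, $IV^*$ or $II^*$. The Euler numbers of these types are $2,4,6,8,10$, and the sum over all fibres is $12\chi=2c+2$.

Suppose that all such fibres lie over fixed points of $\bar G$. Then $12\chi\le 20$, so $\chi=1$ and there are two of them, with Euler numbers adding up to 12. Their components and an invariant ample class span a space of dimension $10=b_2(X)$. An element of order 5 preserves each component, so it acts trivially on $H^2(X)$. This contradicts $m(30)>0$.

So there is a free orbit of such fibres, and $2|\bar G|\le 2c+2$. Hence $|\bar G|=c$. Counting Euler numbers, the orbit consists of fibres of type $II$, and there is exactly one further fibre with singular support. It has type $II$ and lies over a fixed point.

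Finally $G_0$ has order 6, so its fixed scheme on $E$ is a single reduced point. This point gives a $G$-invariant section. In particular there are no multiple fibres.
\end{proof}

\bigskip
\noindent{\bf Proof of Theorem \ref{main3}.}

By Lemma \ref{notgen}, $\kappa\le 1$. If $\kappa=0$, then $X$ is a K3 surface, because an Enriques surface in characteristic $\neq 2$ has an \'etale double cover. Then $N=66$. By \cite{K66}, Theorems 0.1 and 0.2, a K3 surface with a cyclic action of order 66 is isomorphic to $(X_{66},\langle g_{66}\rangle)$ if $p\neq 2,3,11$, and to $(Y_{66},\langle h_{66}\rangle)$ if $p=11$.

Let $\kappa=1$. By Lemma \ref{fib}, $X$ has a Weierstrass equation
$$y^2+x^3+B=0,$$
where $B$ is a binary form of degree $6\chi=c+1$ with simple zeros along one free orbit and at one fixed point of $\bar G$. If $p\nmid c$, choose the coordinate $t$ so that $\bar G$ is generated by $t\mapsto\zeta_ct$ and the zeros are 0 and the $c$-th roots of unity. If $c=p$, choose it so that $\bar G$ is generated by $t\mapsto t+1$ and the zeros are $\infty$ and the elements of $\mathbb F_p$. After rescaling $x$ and $y$ we obtain the equation \eqref{tame} or \eqref{wild}. For $\chi=1$ this surface would be rational, so $\chi\ge 2$.

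There are at most $6c$ automorphisms which preserve the fibration and the zero section and induce an element of $\bar G$ on the base. So they form the group $G$, and also the group $\langle g_{6c}\rangle$ or $\langle h_{6p}\rangle$.

Conversely, let $(X,g)$ be one of the pairs \eqref{tame} and \eqref{wild}. It is a relatively minimal elliptic surface over ${\bf P}^1$ with a section and $c+1=6\chi$ cuspidal fibres. So $\chi(\mathcal O_X)=\chi\ge 2$, and $X$ is minimal with $\kappa\ge 0$. Its Picard group is torsion free \cite{Sh}, so it is homologically simply connected. The subgroup of order 3 fixes pointwise the curve $C$ given by $x=0$, which has genus $(c-1)/2>0$. The complementary subgroup $G'$ of order $2c$ acts faithfully on $C$ with rational quotient. Thus some non-trivial character of $G'$ occurs in $H^1(C)$, and by Proposition \ref{weil} so does every faithful one. Lemma \ref{smith}(1) with $l=3$ now gives $m(6c)>0$. \qed

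\end{document}
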